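\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{prp}{Proposition}
\newtheorem{thm}[prp]{Theorem}
\newenvironment{pf}[1][Proof.]{\smallbreak\noindent{\it #1} }{\hfill$\Box$\smallbreak}
\newcounter{remark}
\newenvironment{rmk}{\refstepcounter{remark}\smallbreak\noindent{\em Remark \theremark.} }{\smallbreak}
\newcounter{example}
\newenvironment{ex}[1]{\refstepcounter{example}\smallbreak\noindent{\bf Example \theexample. #1} }{\hfill$\Box$\smallbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\gc}{\gamma_{\rm cop}}
\newcommand{\gs}{\gamma_{\rm sdp}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\trace}{trace}
\title{Gain Analysis of Linear Systems with Nonnegative Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $L_{2+}$ gain of a linear system is its induced $L_2$ norm over
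nonnegative inputs. The best known upper bounds combine a positive
filter with a copositive or semi-definite multiplier, but it has not
been known whether they approach the gain as the filter grows. This
paper answers the question for both kinds of multipliers. Copositive
multipliers are asymptotically exact for plants that have one input or
a small direct term. This gives a lossless Kalman-Yakubovich-Popov lemma
for nonnegative inputs. They fail for a plant with four inputs and a
large direct term. The semi-definite bounds fail already for a scalar
plant of order two. Their worst case conservatism is exactly $\sqrt2$,
the same as that of the $H_\infty$ norm. Finally, two-sided bounds with
explicit error are derived for all stable plants.
\end{abstract}

\section{Introduction}
The $H_\infty$ norm measures the response of a linear system to the
worst input of arbitrary sign. It is therefore pessimistic when the
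input is a flow, a concentration or the output of a rectified linear
unit (ReLU). For such signals the relevant quantity is the $L_{2+}$
gain, where only nonnegative inputs compete. This gain is harder to
compute, because a sign constraint does not decouple over frequencies.
However, the constraint is preserved by every filter with nonnegative
impulse response. The filter outputs then satisfy pointwise quadratic
inequalities, which can serve as multipliers. We determine how much can
be proved in this way:
\begin{enumerate}
\item With copositive multipliers nothing is lost in the limit, provided
  that the plant has one input or a direct term whose norm does not
  exceed the gain. A chain of identical first order lags is enough.
  The result is a convergent hierarchy of linear matrix inequalities.
\item The usual semi-definite restriction of the multipliers converges
  to a different quantity. The ratio to the true gain can be arbitrarily
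  close to $\sqrt2$, even for scalar plants and the best choice of filter.
\item The convergence in 1) needs filter poles that move to infinity, and
  the condition on the direct term cannot be dropped. A different
  method, based on random sampling, covers all plants.
\end{enumerate}

Copositive matrices that are not the sum of a positive semi-definite and
a nonnegative matrix have long been known to exist from dimension five
on; see the survey \cite{Dur10}. A translation invariant version of this
phenomenon occurs in the theory of stable potentials \cite{Lenard70}. For
static problems, Bandeira, Kunisky and Wein \cite{Bandeira20} showed that
the semi-definite relaxation of nonnegative principal component analysis
is asymptotically no better than the largest eigenvalue on Gaussian
random matrices.

The $L_{2+}$ gain has been studied by Ebihara and coauthors, with
applications to ReLU networks and to model errors in positive systems.
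Discrete time was treated in \cite{Ebihara21}. Positive filters were
introduced in \cite{Ebihara22,Ebihara24}, where the resulting bounds were
shown to be nonincreasing in the filter order. Their limits were not
identified, and exact computation of the gain is named as an outstanding
issue in \cite{Ebihara24}. That paper also gives lower bounds and compares
the gain with the $H_\infty$ norm. In related work, copositivity describes
all static quadratic constraints for repeated ReLUs \cite{Noori24} and
has been used to show that Zames-Falb multipliers are conservative
\cite{Kharitenko26}. A Kalman-Yakubovich-Popov (KYP) theory for linear
functionals on cones is developed in \cite{Vladu26}.

Notation is fixed in section~\ref{sec:notation} and the known bounds are
recalled in section~\ref{sec:bounds}. The KYP lemma and the convergence
theorem are proved in section~\ref{sec:KYP}. Semi-definite multipliers
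are analyzed in section~\ref{sec:sdp}. Section~\ref{sec:sharp} gives the
counterexamples for copositive multipliers, and section~\ref{sec:general}
treats arbitrary plants.

\section{Notation}
\label{sec:notation}
The symbols $\ge$ and $\succeq$ refer to the entrywise and the
semi-definite order. We write $|x|$ for the Euclidean norm of a vector,
$\|X\|$ for the spectral norm of a matrix, $x_+=\max(x,0)$, and ${\bf 1}$
for a vector of ones. A real symmetric matrix $Q$ is \emph{copositive} if
$z^TQz\ge0$ for all $z\ge0$. Expectation is denoted $\E$.

Signals belong to $L_2(\R)$, with norm $\|w\|$ and Fourier transform
$\hat w$. By time invariance, nothing changes if inputs are required to
vanish for $t<0$. The plant is $G(s)=C(sI-A)^{-1}B+D$, with real
matrices, $m$ inputs and $A$ Hurwitz. Its $L_{2+}$ gain is
\[
  \|G\|_{2+}=\sup\{\|Gw\|:\ w\ge0,\ \|w\|=1\}.
\]
If $m=1$, long and short rectangular pulses show that
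\begin{equation}
  \|G\|_{2+}\ge\max\{|G(0)|,|D|\}.
  \label{eqn:pulses}
\end{equation}

\section{Upper Bounds from Positive Filters}
\label{sec:bounds}
A \emph{positive filter} is a stable proper rational matrix $\Psi$ with
$m$ columns whose impulse response, including the direct term, is
nonnegative. The main example is
\[
  \Psi_{\alpha,N}=\begin{bmatrix}I&FI&\cdots&F^NI\end{bmatrix}^T,
  \qquad F(s)=\frac{\alpha}{s+\alpha},
\]
with $\alpha>0$. Up to positive scaling and ordering of the outputs, this
is the filter of \cite{Ebihara22,Ebihara24}. Consider the inequality
\begin{equation}
  G(i\omega)^*G(i\omega)+\Psi(i\omega)^*Q\Psi(i\omega)\preceq\gamma^2I,
  \quad\omega\in[0,\infty].
  \label{eqn:test}
\end{equation}
Let $\gc(\Psi)$ be the infimum of all $\gamma\ge0$ for which it holds with
a copositive $Q$. Define $\gs(\Psi)$ in the same way, with $Q$ the sum of
a positive semi-definite and a nonnegative matrix. The infima over all
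positive filters are denoted $\gc$ and $\gs$.

Given a real symmetric $M$, put
\begin{equation}
  \Phi(i\omega)=\begin{bmatrix}(i\omega I-A)^{-1}B\\I\end{bmatrix}^*M
  \begin{bmatrix}(i\omega I-A)^{-1}B\\I\end{bmatrix}.
  \label{eqn:Popov}
\end{equation}
The standard KYP lemma \cite{Rantzer96} says that $\Phi(i\omega)\prec0$ on
$[0,\infty]$ if and only if
$M+\left[\begin{smallmatrix}A^TP+PA&PB\\B^TP&0\end{smallmatrix}\right]\prec0$
for some symmetric $P$. Applied to the plant and filter together, it
shows that $\gc(\Psi)$ and $\gs(\Psi)$ equal the state space bounds of
\cite{Ebihara22,Ebihara24}. The next statement is taken from those papers.

\begin{prp}
For every positive filter $\Psi$,
\[
  \|G\|_{2+}\le\gc(\Psi)\le\gs(\Psi)\le\|G\|_\infty\le\sqrt2\,\|G\|_{2+}.
\]
\label{prp:known}
\end{prp}
\begin{pf}
If $w\ge0$, then $z=\Psi w\ge0$ and $\int z^TQz\,dt\ge0$. Hence
(\ref{eqn:test}) and Parseval's formula give $\|Gw\|\le\gamma\|w\|$. The
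second inequality is clear and the third follows with $Q=0$. For the last
one, write a real input as $w_+-(-w)_+$ and use that
$\|w_+\|+\|(-w)_+\|\le\sqrt2\|w\|$.
\end{pf}

\section{The KYP Lemma for Nonnegative Inputs}
\label{sec:KYP}
Our first result says that positive filters capture every strict
quadratic inequality that holds for nonnegative inputs, subject to a
condition at infinite frequency. To state it in terms of ordinary matrix
inequalities, we use the P\'olya cones of \cite{deKlerk02,Bomze02}. For
an integer $r\ge2$, let $\mathcal P_r$ consist of the symmetric matrices
$Q$ that satisfy the linear inequalities
\[
  \nu^TQ\nu\ge\textstyle\sum_i\nu_iQ_{ii}
\]
for all integer vectors $\nu\ge0$ with ${\bf 1}^T\nu=r$.

\begin{thm}
Let $A$ be Hurwitz and $M$ symmetric, with lower right $m\times m$ block
$M_{22}$. If $m=1$ or $M_{22}\prec0$, these three conditions are
equivalent:
\begin{description}
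\item[(\theprp.1)] There is $\epsilon>0$ such that
  \[
    \int_0^\infty\begin{bmatrix}x\\w\end{bmatrix}^TM
    \begin{bmatrix}x\\w\end{bmatrix}dt\le-\epsilon\|w\|^2
  \]
  whenever $\dot x=Ax+Bw$, $x(0)=0$ and $w\ge0$ belongs to $L_2[0,\infty)$.
\item[(\theprp.2)] There are a positive filter $\Psi$ and a copositive $Q$
  with $\Phi+\Psi^*Q\Psi\prec0$ for all $\omega\in[0,\infty]$.
\item[(\theprp.3)] There are $\alpha,N,r$, a symmetric $P$ and
  $Q\in\mathcal P_r$ such that the quadratic form
  \[
    \begin{bmatrix}x\\z_0\end{bmatrix}^TM\begin{bmatrix}x\\z_0\end{bmatrix}
    +z^TQz+2\begin{bmatrix}x\\z_1\\\vdots\\z_N\end{bmatrix}^TP
    \begin{bmatrix}Ax+Bz_0\\\alpha(z_0-z_1)\\\vdots\\\alpha(z_{N-1}-z_N)\end{bmatrix}
  \]
  in $x$ and $z=(z_0,\ldots,z_N)$ is negative definite.
\end{description}
\label{thm:KYP}
\end{thm}

For the gain, there is also a rate of convergence:

\begin{thm}
Put $\gamma_0=\max\{\|G\|_{2+},\|D\|\}$. There is a constant $c_G$,
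depending only on the plant, such that for $2\le\alpha\le N$
\[
  \gc(\Psi_{\alpha,N})^2\le\gamma_0^2
  +c_G\left(\alpha^{-1/3}+\frac{\alpha}{N}\ln\frac{eN}{\alpha}\right).
\]
In particular, if $m=1$ or $\|D\|\le\|G\|_{2+}$, then
$\gc(\Psi_{\alpha,N})\to\|G\|_{2+}$ as $\alpha\to\infty$ and
$N/\alpha\to\infty$.
\label{thm:conv}
\end{thm}

\begin{rmk}
All strictly proper plants are covered. With $\alpha=N^{3/4}$ the error is
$O(N^{-1/4}\ln N)$.
\end{rmk}

\begin{rmk}
For fixed $\alpha,N,r$, condition (\ref{thm:KYP}.3) is a semi-definite
program in $P$ and $Q$. The number of inequalities that define
$\mathcal P_r$ grows quickly, so no claim of efficiency is made.
\end{rmk}

Both theorems rest on one construction. We use the filter outputs to
build a nonnegative approximation of the past input, and let the
multiplier evaluate the given quadratic form on that approximation.

Some preparation is needed. If $A^TX+XA+M_{11}=0$, then
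\begin{equation}
  \Phi=M_{22}+H+H^*
  \label{eqn:split}
\end{equation}
on the imaginary axis, with $H(s)=(M_{21}+B^TX)(sI-A)^{-1}B$. Moreover,
$(1+|s|)\|(sI-A)^{-1}\|$ is bounded in the closed right half plane. By the
resolvent identity, every stable strictly proper $H$ therefore admits a
constant $\kappa$ with
\begin{equation}
\begin{aligned}
  \|H(s)\|&\le\frac{\kappa}{1+|s|},\\
  \|H(s)-H(s')\|&\le\frac{\kappa|s-s'|}{(1+|s|)(1+|s'|)}
\end{aligned}
\label{eqn:kappa}
\end{equation}
for $\re s\ge0$ and $\re s'\ge0$.

\begin{prp}
Let $\Pi(i\omega)=\Pi_0+H(i\omega)+H(i\omega)^*$, where $\Pi_0\succeq0$ is
real and $H$ is real rational, stable and satisfies (\ref{eqn:kappa}).
Suppose that
\[
  q(u)=\frac1{2\pi}\int_\R\hat u(\omega)^*\Pi(i\omega)\hat u(\omega)\,d\omega
\]
is nonnegative for all $u\ge0$. Given $0<\beta\le\alpha$ and $N\ge1$,
there is a copositive $Q$ such that
$\Psi_{\alpha,N}^*Q\Psi_{\alpha,N}\preceq\Pi+\delta I$ on $[0,\infty]$, where
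\[
  \delta=2\kappa\beta+\frac{4\kappa}{\sqrt{\alpha\beta}}
  +2\|\Pi\|_\infty e^{-N\beta/(2\alpha)}.
\]
\label{prp:key}
\end{prp}

\begin{pf}
Let $p_j(\tau)=e^{-\alpha\tau}(\alpha\tau)^j/j!$ be the Poisson weights,
as in the approximation operator of Sz\'asz \cite{Szasz50}. For
$z=(z_0,\ldots,z_N)$ with $z_j\in\C^m$, let $Sz$ be the signal that
vanishes for positive times and satisfies
\[
  (Sz)(-\tau)=\sqrt{2\beta}\,e^{-\beta\tau}\sum_{j=0}^Np_j(\tau)z_j,
  \qquad\tau\ge0.
\]
The formula $z^*Qz=q(Sz)$ defines a real symmetric matrix $Q$. It is
copositive, since $z\ge0$ gives $Sz\ge0$.

Fix $\omega\in[0,\infty)$ and a unit vector $\xi\in\C^m$. Write
$F=F(i\omega)$ and take $z_j=F^j\xi$, so $z=\Psi_{\alpha,N}(i\omega)\xi$.
The untruncated sum is an exponential:
\[
  \sum_{j=0}^\infty p_j(\tau)F^j=e^{-\lambda\tau},\qquad
  \lambda=\alpha(1-F)=i\omega F.
\]
Here $0\le\re\lambda=\alpha\omega^2/(\alpha^2+\omega^2)\le\omega^2/\alpha$.
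Put $\sigma=\beta+\lambda$. Let $u(t)=\sqrt{2\beta}\,e^{\sigma t}\xi$ for
$t\le0$ and $u(t)=0$ for $t>0$. Since $|F|\le1$ and $\sum_jp_j=1$, both
$u$ and $Sz$ have norm at most one, and
\begin{align*}
  \|u-Sz\|^2&\le\int_0^\infty2\beta e^{-2\beta\tau}\sum_{j>N}p_j(\tau)\,d\tau\\
  &=(1+2\beta/\alpha)^{-N-1}\le e^{-N\beta/\alpha}.
\end{align*}
The last step uses $\ln(1+x)\ge x/2$ on $[0,2]$. Consequently
\begin{equation}
  z^*Qz\le q(u)+2\|\Pi\|_\infty e^{-N\beta/(2\alpha)}.
  \label{eqn:trunc}
\end{equation}

For $t\le0$, the response of $H$ to $u$ is $H(\sigma)u(t)$. Hence
\[
  q(u)=\theta\,\xi^*[\Pi_0+H(\sigma)+H(\sigma)^*]\xi,
  \quad\theta=\frac{\beta}{\re\sigma}\in(0,1].
\]
We have $|\sigma-i\omega|\le\beta+\omega|\lambda|/\alpha$ and
$|\lambda|\le|\sigma|$, so (\ref{eqn:kappa}) gives
\[
  \|H(\sigma)-H(i\omega)\|\le\kappa(\beta+1/\alpha).
\]
Furthermore,
$1-\theta\le\min\{1,\omega^2/(\alpha\beta)\}\le\omega/\sqrt{\alpha\beta}$.
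Using $\Pi_0\succeq0$, we get
\[
  \theta\Pi(i\omega)-\Pi(i\omega)\preceq2(1-\theta)\|H(i\omega)\|I
  \preceq\frac{2\kappa}{\sqrt{\alpha\beta}}I.
\]
Since $1/\alpha\le1/\sqrt{\alpha\beta}$, these estimates add up to
\[
  q(u)\le\xi^*\Pi(i\omega)\xi+2\kappa\beta+4\kappa/\sqrt{\alpha\beta}.
\]
Together with (\ref{eqn:trunc}), this is the claim for finite $\omega$.
The case $\omega=\infty$ follows by continuity.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:conv}.]
By (\ref{eqn:split}), Proposition~\ref{prp:key} applies to
$\Pi=\gamma_0^2I-G^*G$, with $\Pi_0=\gamma_0^2I-D^TD\succeq0$. It gives
$\gc(\Psi_{\alpha,N})^2\le\gamma_0^2+\delta$. Choose
\[
  \beta=\alpha^{-1/3}+2(\alpha/N)\ln(N/\alpha).
\]
Then $\beta<2\le\alpha$, $1/\sqrt{\alpha\beta}\le\alpha^{-1/3}$ and
$e^{-N\beta/(2\alpha)}\le\alpha/N$, which proves the estimate. The last
statement follows from (\ref{eqn:pulses}) and Proposition~\ref{prp:known}.
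\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:KYP}.]
Assume (\ref{thm:KYP}.1). If $m=1$, short pulses give $M_{22}<0$. In both
cases we may thus decrease $\epsilon$ until $-M_{22}\succeq\epsilon I$.
Apply Proposition~\ref{prp:key} to $\Pi=-\Phi-\epsilon I$. Choose first
$\beta$, then $\alpha$ and then $N$, so that $\delta<\epsilon/2$. This
gives a copositive $Q$ with
\[
  \Phi+\Psi_{\alpha,N}^*Q\Psi_{\alpha,N}\preceq-(\epsilon/2)I.
\]
The left hand side stays negative definite if $Q$ is replaced by
$Q+\eta{\bf 1}{\bf 1}^T$ with small $\eta>0$. By copositivity of $Q$, the
new matrix belongs to $\mathcal P_r$ once $\eta(r-1)\ge\max_iQ_{ii}$. The
standard KYP lemma now gives (\ref{thm:KYP}.3).

Assume (\ref{thm:KYP}.3). Given $z\ge0$ with ${\bf 1}^Tz=1$, let $\nu$ be
multinomial with $r$ trials and probability vector $z$. Then
\[
  r(r-1)z^TQz=\E\big[\nu^TQ\nu-\textstyle\sum_i\nu_iQ_{ii}\big]\ge0,
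\]
so $Q$ is copositive. The standard KYP lemma gives (\ref{thm:KYP}.2).

Finally, (\ref{thm:KYP}.2) and compactness of $[0,\infty]$ give
$\Phi+\Psi^*Q\Psi\preceq-\epsilon I$ for some $\epsilon>0$. Then
(\ref{thm:KYP}.1) follows as in the proof of Proposition~\ref{prp:known}.
\end{pf}

\section{The Limit of Semi-definite Multipliers}
\label{sec:sdp}
The computations in \cite{Ebihara22,Ebihara24} use $\gs(\Psi)$. We will
see that this bound exploits only one consequence of $w\ge0$, namely that
the autocorrelation is nonnegative. Throughout this section $m=1$. Let
$\mathcal M$ be the set of probability measures $\mu$ on $[0,\infty]$ with
\[
  R_\mu(t)=\int_{[0,\infty)}\cos(\omega t)\,d\mu(\omega)\ge0
  \quad\text{for all }t\in\R.
\]

\begin{thm}
For every plant with one input,
\begin{equation}
  \gs^2=\max_{\mu\in\mathcal M}\int|G(i\omega)|^2d\mu(\omega).
  \label{eqn:LP}
\end{equation}
Moreover, $\gs(\Psi_{\alpha,N})\to\gs$ as $\alpha\to\infty$ and
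$N/\alpha\to\infty$.
\label{thm:limit}
\end{thm}

\begin{pf}
Let $\mu\in\mathcal M$ and let $\Psi$ be a positive filter. Regard its
impulse responses as nonnegative measures $\psi_j$, direct terms included.
The matrix $Z=\int\re(\Psi\Psi^*)d\mu$ is positive semi-definite, and its
entries
\[
  \iint R_\mu(t-t')\,d\psi_j(t)\,d\psi_l(t')
  +\mu(\{\infty\})\Psi_j(\infty)\Psi_l(\infty)
\]
are nonnegative. Hence $\int\Psi^*Q\Psi\,d\mu=\trace(QZ)\ge0$ for every
$Q$ admitted in $\gs(\Psi)$. Integration of (\ref{eqn:test}) gives
$\gs^2\ge\int|G|^2d\mu$.

Conversely, consider the convex cone of functions
$\varphi(\omega)=\int h(t)\cos(\omega t)dt$, where $h\ge0$ is continuously
differentiable with compact support in $(0,\infty)$. They are continuous
on $[0,\infty]$ with $\varphi(\infty)=0$. A probability measure belongs to
$\mathcal M$ exactly when $\int\varphi\,d\mu\ge0$ for all such $\varphi$.
The probability measures on $[0,\infty]$ form a weakly compact convex set,
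so the minimax theorem \cite{Sion58} gives
\[
  \inf_\varphi\max_\omega\big(|G(i\omega)|^2+\varphi(\omega)\big)
  =\max_{\mu\in\mathcal M}\int|G|^2d\mu.
\]
It remains to approximate each $\varphi$ uniformly by admissible
multipliers. Put $c_j=h(j/\alpha)/\alpha$. When $N/\alpha$ is large,
$c_j=0$ for $j\ge N$. Set $Q_{0j}=Q_{j0}=c_j/2$ and let all other entries
be zero. Then $Q\ge0$ and
\[
  \Psi_{\alpha,N}^*Q\Psi_{\alpha,N}=\re\textstyle\sum_jc_jF^j.
\]
For bounded $\omega$ and $j/\alpha$ we have
$F^j=e^{-i\omega j/\alpha}+O(1/\alpha)$. The right hand side therefore
tends to $\varphi$ uniformly on bounded intervals. Summation by parts,
with $|F|/|1-F|=\alpha/\omega$, bounds its modulus by
$\omega^{-1}\int|h'|dt$. The same bound holds for $\varphi$, so the
convergence is uniform on $[0,\infty]$.
\end{pf}

\begin{rmk}
It follows that $\|G\|_{2+}=\|G\|_\infty$ if and only if $|G(i\omega)|$
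peaks at $0$ or $\infty$. Sufficiency is (\ref{eqn:pulses}). Conversely,
equality forces the maximizer in (\ref{eqn:LP}) to be supported where
$|G|$ peaks. If that closed set avoids $0$ and $\infty$, then
\[
  \int_0^\infty e^{-\epsilon t}R_\mu(t)dt
  =\int\frac{\epsilon\,d\mu}{\epsilon^2+\omega^2}\to0
  \quad\text{as }\epsilon\to0.
\]
This is impossible, as $R_\mu$ is continuous and nonnegative with
$R_\mu(0)=1$. Among scalar strictly proper plants with $G(0)\ge0$, the
two norms thus agree exactly for those that are positively dominated in
the sense of \cite{Rantzer12}, meaning $|G(i\omega)|\le G(0)$ for all
$\omega$.
\end{rmk}

For first order plants $|G(i\omega)|$ is monotone, so all the bounds are
exact. This ends at order two.

\begin{ex}{A second order plant.}
Let
\[
  G(s)=\frac{3s/2+1}{(s+1)^2}.
\]
We have $G(0)=1$ and $|G(i/3)|^2=81/80$. The measure with equal masses at
$0$ and $1/3$ belongs to $\mathcal M$, so $\gs^2\ge161/160$.

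To bound the true gain, take $w\ge0$ and $y=(s+1)^{-2}w\ge0$. For
$\epsilon>0$ put $v=\dot y^2/(y+\epsilon)$. The derivative of
$\dot y^3/(y+\epsilon)$ integrates to zero, which gives
$\int v^2=3\int v\ddot y$. This device is known from thin film equations
\cite{Bernis96}. For $\theta>0$ we obtain
\begin{align*}
  0&\le\|\ddot y-\tfrac23v+\theta y\|^2\\
  &=\|\ddot y\|^2+\theta^2\|y\|^2-2\theta\|\dot y\|^2
  -\tfrac43\theta\textstyle\int vy\,dt.
\end{align*}
Since $\dot y=0$ wherever $y=0$, dominated convergence gives
$\int vy\to\|\dot y\|^2$ as $\epsilon\to0$. With $\theta=1/13$, this yields
\[
  \|\ddot y\|^2-\tfrac{10}{39}\|\dot y\|^2+\tfrac1{169}\|y\|^2\ge0.
\]
On the other hand, $\|w\|^2=\|\ddot y\|^2+2\|\dot y\|^2+\|y\|^2$ and
$\|Gw\|^2=\frac94\|\dot y\|^2+\|y\|^2$, so
\[
  \|w\|^2-\tfrac{168}{169}\|Gw\|^2
  =\|\ddot y\|^2-\tfrac{40}{169}\|\dot y\|^2+\tfrac1{169}\|y\|^2.
\]
This is nonnegative because $40/169<10/39$. Therefore
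\[
  \|G\|_{2+}^2\le\tfrac{169}{168}<\tfrac{161}{160}\le\gs^2.
\]
\end{ex}

The gap in the example is small, but at higher orders it becomes as large
as Proposition~\ref{prp:known} permits:

\begin{thm}
For every integer $k\ge2$ there is a stable, strictly proper scalar plant
of order $O(k^3\ln k)$ such that
\[
  \|G\|_\infty=1,\qquad\gs^2\ge1-\frac1k,\qquad
  \|G\|_{2+}^2\le\frac12+\frac1k.
\]
Hence the supremum of $\gs/\|G\|_{2+}$ over scalar plants is $\sqrt2$.
\label{thm:gap}
\end{thm}

The plant will be a bank of narrow resonators. Its gain is controlled by
a problem on the circle:

\begin{prp}
Let $\omega_1,\ldots,\omega_d$ be distinct positive integers and let $V$
be the real span of all $\cos\omega_jt$ and $\sin\omega_jt$. With $t$
uniform on $[0,2\pi]$, put $b=\max\{\E f_+^2:f\in V,\ \E f^2=1\}$. Define
\[
  G_\delta(s)=\sum_{j=1}^d\frac{2\delta s}{s^2+2\delta s+\omega_j^2}.
\]
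As $\delta\downarrow0$, we have $G_\delta(i\omega_j)\to1$,
$\|G_\delta\|_\infty\to1$ and $\limsup\|G_\delta\|_{2+}^2\le b$.
\label{prp:bank}
\end{prp}

\begin{pf}
Let $u\ge0$ be square integrable on $[0,2\pi]$. If its orthogonal
projection on $V$ is $af$, where $a\ge0$ and $\E f^2=1$, then
$a=\E uf\le\E uf_+\le\sqrt{b\,\E u^2}$. Apply this to $u(t)=w(\tau+t)$ for
an input $w\ge0$. We get
\[
  \sum_{l=\pm\omega_1,\ldots,\pm\omega_d}
  \big|\E\,w(\tau+t)e^{-ilt}\big|^2\le b\,\E\,w(\tau+t)^2.
\]
Integration over $\tau\in\R$ and Parseval's formula give
$\frac1{2\pi}\int W|\hat w|^2d\omega\le b\|w\|^2$, where
\[
  W(\omega)=\sum_{l=\pm\omega_1,\ldots,\pm\omega_d}
  \left(\frac{\sin\pi(\omega-l)}{\pi(\omega-l)}\right)^2.
\]
The function $W$ is continuous and nonnegative, with $W(\pm\omega_j)=1$.

On the imaginary axis, the $j$th term of $G_\delta$ has modulus at most
one and equals one at $\pm i\omega_j$. It tends to zero uniformly outside
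any neighborhood of these two points. This proves the first two limits.
It also shows that for each $\eta>0$ and all small $\delta$ we have
$|G_\delta(i\omega)|^2\le W(\omega)+\eta$ for every $\omega$. Then
$\|G_\delta\|_{2+}^2\le b+\eta$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:gap}.]
We first find positive integers $\omega_1,\ldots,\omega_d$ with two
properties:
\begin{enumerate}
\item[(a)] $\sum_jn_j\omega_j\ne0$ for all integer vectors $n$ with
  $0<\sum_j|n_j|\le2k$.
\item[(b)] $R(t)=\frac1d\sum_j\cos\omega_jt\ge-1/k$ for all $t$.
\end{enumerate}
The choice is random, as for small bias sets \cite{Alon94}. Let
$L=4(2d+1)^{2k}$ and $\omega_j=|X_j-Y_j|$, with all $X_j,Y_j$ independent
and uniform on $\{1,\ldots,L\}$. There are at most $(2d+1)^{2k}$ vectors
$n$ in (a). Each satisfies $\sum_jn_j(X_j-Y_j)=0$ with probability at most
$1/L$. Signs can be absorbed in $n$, so (a) fails with probability at most
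$1/4$. Note that (a) makes the $\omega_j$ distinct and nonzero.

For fixed $t$ we have $\E\cos\omega_jt=|\E e^{iX_jt}|^2\ge0$. By
Hoeffding's inequality \cite{Hoeffding63}, $R(t)<-1/(2k)$ has probability
at most $e^{-d/(8k^2)}$. The function $R$ is even and $2\pi$-periodic with
$|R'|\le L$. For (b) it is thus enough that $R\ge-1/(2k)$ on a grid of
spacing $1/(kL)$ covering $[0,\pi]$, and at most $4kL$ points are needed.
Both properties hold with positive probability if
\[
  16k(2d+1)^{2k}e^{-d/(8k^2)}<3/4.
\]
This is true for $d=\lceil c_0k^3\ln k\rceil$, with $c_0$ a large absolute
constant. Fix such frequencies.

Next we bound the number $b$ of Proposition~\ref{prp:bank}, using a moment
argument familiar from lacunary series \cite{Rudin60}. Let
\[
  f(t)=\textstyle\sum_ja_j\sqrt2\cos(\omega_jt+\phi_j),\qquad\sum_ja_j^2=1.
\]
By (a), the moments of $f$ up to order $2k$ are the same as if the angles
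$\omega_jt+\phi_j$ were independent and uniform. In particular, the odd
ones vanish. For a uniform angle $\phi$,
\[
  \E(\sqrt2\cos\phi)^{2l}=\frac{(2l)!}{2^l(l!)^2}\le\frac{(2l)!}{2^ll!},
\]
and the right hand side is the moment of a standard normal variable.
Termwise comparison of multinomial expansions gives
$\E f^{2k}\le(2k)!/(2^kk!)$. Taylor's formula then yields
\[
  |\E\sin(\xi f)|\le\frac{\xi^{2k}}{2^kk!},\qquad\xi\ge0.
\]
We insert this in the identity
\[
  x|x|=\frac4\pi\int_0^\infty\frac{\xi x-\sin\xi x}{\xi^3}\,d\xi
\]
for $\xi\le\Xi=\sqrt{2k/e}$, and use $|\sin|\le1$ for larger $\xi$. Since
$\E f=0$ and $(k/e)^k\le k!$, the result is
\[
  \big|\E f|f|\big|\le\frac{4}{\pi\Xi^2}
  \left(\frac1{2k-2}+\frac12\right)\le\frac{2e}{\pi k}.
\]
Now $2f_+^2=f^2+f|f|$, so $b\le\frac12+\frac{e}{\pi k}<\frac12+\frac1k$.

Finally, let $\mu$ have mass $1/(k+1)$ at zero and spread the remaining
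mass evenly over $\omega_1,\ldots,\omega_d$. By (b),
$R_\mu=(1+kR)/(k+1)\ge0$. Theorem~\ref{thm:limit} gives
\[
  \gs^2\ge\frac{k}{k+1}\min_j|G(i\omega_j)|^2
\]
for every scalar plant. As $k/(k+1)>1-1/k$,
Proposition~\ref{prp:bank} shows that $G=G_\delta/\|G_\delta\|_\infty$ has
all the stated properties for small $\delta$. Its order is $2d$.
\end{pf}

\section{Obstructions for Copositive Multipliers}
\label{sec:sharp}
The hierarchy in \cite{Ebihara22,Ebihara24} increases $N$ while the pole
stays fixed. This is not enough for convergence, even with the full
copositive cone:

\begin{thm}
If $m=1$ and $\omega\ge2\alpha$, then for all $N$
\[
  \gc(\Psi_{\alpha,N})^2\ge\frac{|G(i\omega)|^2}{1+2\alpha/\omega}.
\]
For each fixed $\alpha$, the supremum of
$\inf_N\gc(\Psi_{\alpha,N})/\|G\|_{2+}$ over scalar second order plants
is $\sqrt2$.
\label{thm:pole}
\end{thm}

\begin{pf}
Put $\eta^2=2\alpha/\omega\le1$. Take independent random variables
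$\xi_1\in\{-\eta,1/\eta\}$ and $\xi_2\in\{-1,1\}$ with mean zero. Both
have variance one. Write $\Psi=\Psi_{\alpha,N}$ and define
\[
  z=\eta{\bf 1}+\xi_1\re\Psi(i\omega)+\xi_2\im\Psi(i\omega).
\]
Then $z_0=\eta+\xi_1\ge0$. For $j\ge1$ we have $|F^j|\le\eta^2/2$ and
$|(\xi_1,\xi_2)|\le\sqrt2/\eta$, so $z_j\ge0$. If (\ref{eqn:test}) holds
with a copositive $Q$, then
\begin{align*}
  0\le\E z^TQz&=\eta^2\Psi(0)^TQ\Psi(0)+\Psi(i\omega)^*Q\Psi(i\omega)\\
  &\le(1+\eta^2)\gamma^2-|G(i\omega)|^2.
\end{align*}
This proves the inequality. For the second statement, use
Proposition~\ref{prp:bank} with $d=1$, where $b=1/2$, and take $\omega_1$
large. Proposition~\ref{prp:known} gives the matching upper bound.
\end{pf}

The condition on $D$ in Theorem~\ref{thm:conv} cannot be removed by any
choice of filter. The reason is that a filtered input satisfies Jensen's
inequality for all convex functions, while a multiplier sees only second
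moments.

\begin{thm}
There is a stable plant with four inputs for which $\gc>\|G\|_{2+}$.
\label{thm:direct}
\end{thm}

\begin{pf}
Introduce coordinates $(a,b,c,\rho)$ on $\R^4$ by
\begin{align*}
  w_1&=a+b+c+\rho,&w_2&=a+b-c-\rho,\\
  w_3&=a-b+c-\rho,&w_4&=a-b-c+\rho.
\end{align*}
For $\rho=0$, the condition $w\ge0$ means $|b|+|c|\le a$. Define the
quadratic forms
\[
  K(w)=a^2+2bc+3c^2,\quad p(w)=\rho^2+w_1w_4+w_2w_3.
\]
If $w\ge0$ and $\rho=0$, then
\begin{equation}
  (a+|c|)^2-K(w)\ge2|c|(a-|b|-|c|)\ge0.
  \label{eqn:K}
\end{equation}
The form $p$ is nonnegative for $w\ge0$. It vanishes there exactly on the
four rays with $\rho=0$ and $(a,b,c)$ along $(1,\pm1,0)$ or $(1,0,\pm1)$.
On these rays $K(w)=(a+|c|)^2$.

Define random vectors $u,v\ge0$ with $\rho=0$ as follows. Pick a row of
the table, which lists the coordinates $(a,b,c)$. Then, with probability
$1/2$, change the signs of $b$ and $c$ in both vectors.
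\[
\begin{array}{c|ccc|r}
  \text{prob.}&u&v&e=u-v&K(e)\\\hline
  4/11&(2,2,0)&(2,0,1)&(0,2,-1)&-1\\
  3/11&(3,0,3)&(4,2,2)&(-1,-2,1)&0\\
  2/11&(5,5,0)&(4,3,1)&(1,2,-1)&0\\
  2/11&(3,3,0)&(2,0,0)&(1,3,0)&1
\end{array}
\]
Direct summation shows that $e_av_a$, $e_bv_b$, $e_bv_c$, $e_cv_b$ and
$e_cv_c$ have mean zero. The sign change takes care of the other products.
Thus
\begin{equation}
  \E\,ev^T=0,\qquad\E K(e)=-2/11,\qquad p(u)=0.
  \label{eqn:pair}
\end{equation}
Fix $\eta>0$ with $3\eta\,\E|u|^2<2/11$.

We use twice the following consequence of compactness: a continuous
function on a compact set that is positive on the zeros of a continuous
nonnegative function becomes positive when a large multiple of the latter
is added. Here the set is $\{w\ge0,|w|=1\}$. By (\ref{eqn:K}), there is
$L_1\ge0$ such that the convex function
\[
  g(w)=(|a|+|c|)^2+\eta|w|^2+L_1\rho^2
\]
satisfies $g(w)\ge K(w)$ for $w\ge0$. On the four rays,
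$g=K+\eta|w|^2$. Hence there is $L_2\ge0$ such that the quadratic form
\[
  W(w)=K(w)+3\eta|w|^2+L_2p(w)
\]
satisfies $W(w)\ge g(w)+\eta|w|^2$ for $w\ge0$.

Identify $K$ and $W$ with their matrices. For large $\gamma$, set
\[
  G(s)=\frac1{s+1}
  \begin{bmatrix}s(\gamma^2I-W)^{1/2}\\(\gamma^2I-W+K)^{1/2}\end{bmatrix}.
\]
Then $\gamma^2I-G^*G=W-K/(1+\omega^2)$. Given an input $w\ge0$, let
$y=(s+1)^{-1}w\ge0$. The kernel $e^{-t}$ is a probability density, so
Jensen's inequality gives $\int g(y)dt\le\int g(w)dt$. Therefore
\[
  \gamma^2\|w\|^2-\|Gw\|^2=\int\big(W(w)-K(y)\big)dt\ge\eta\|w\|^2,
\]
and $\|G\|_{2+}<\gamma$.

Suppose that (\ref{eqn:test}) held for this $\gamma$, with a positive
filter $\Psi$ and a copositive $Q$. The vector
\[
  z=\Psi(0)v+\Psi(\infty)e=[\Psi(0)-\Psi(\infty)]v+\Psi(\infty)u
\]
is nonnegative. Using (\ref{eqn:pair}), and (\ref{eqn:test}) at $\omega=0$
and $\omega=\infty$, we find
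\begin{align*}
  0\le\E z^TQz&\le\E[W(v)-K(v)+W(e)]\\
  &=\E[W(u)-K(v)]\\
  &=\E K(e)+3\eta\,\E|u|^2<0.
\end{align*}
This contradiction shows that $\gc\ge\gamma$.
\end{pf}

\section{Two-sided Bounds for General Plants}
\label{sec:general}
In spite of Theorem~\ref{thm:direct}, the gain of every plant can be
enclosed in arbitrarily short intervals. Let $\lambda_{h,N}$ be the maximum
of $\|Gw\|^2$ over nonnegative unit norm inputs that vanish outside
$[0,Nh)$ and are constant on each cell $[jh,(j+1)h)$. This is the maximum
of an explicit quadratic form over the nonnegative part of the unit sphere
in $\R^{mN}$. Similar lower bounds were used in discrete time in
\cite{Ebihara21}. We add an upper bound.

By (\ref{eqn:split}), $\|Gw\|^2=\|Dw\|^2+\langle w,k*w\rangle$, where the
kernel $k$ satisfies $k(-t)=k(t)^T$. The constants
\begin{gather*}
  k_0=\sup_t\|k(t)\|,\qquad k_1=\int_\R|t|\,\|k(t)\|dt,\\
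  k_2=\sup_\omega|\omega|\,\|\hat k(\omega)\|
\end{gather*}
are finite and can be bounded from the state space data.

\begin{thm}
For every stable plant, $h>0$ and $N\ge1$,
\[
  \lambda_{h,N}\le\|G\|_{2+}^2\le\lambda_{h,N}+(k_0+k_2)h+\frac{k_1}{Nh}.
\]
\label{thm:sample}
\end{thm}

\begin{pf}
Only the upper bound needs proof. Put $T=Nh$ and first let $w\ge0$ be
supported in $[0,T]$. Define two step functions. On each cell, $\bar w$ is
the mean of $w$, while $\tilde w$ is the value of $w$ at a uniformly random
point of the cell, chosen independently for different cells. Then
\[
  \E\|\tilde w\|^2=\|w\|^2,\qquad\E\|D\tilde w\|^2=\|Dw\|^2.
\]
The restrictions $e_j$ of $\tilde w-\bar w$ to the cells are independent
with mean zero. They satisfy
$|\langle e_j,k*e_j\rangle|\le k_0h\|e_j\|^2$ and
$\sum_j\E\|e_j\|^2=\|w-\bar w\|^2\le\|w\|^2$. Hence
\[
  |\E\langle\tilde w,k*\tilde w\rangle-\langle\bar w,k*\bar w\rangle|
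  \le k_0h\|w\|^2.
\]
Next, $w-\bar w$ is the derivative of a function $\phi$ that vanishes at
all cell boundaries and outside $[0,T]$. Wirtinger's inequality gives
$\|\phi\|\le(h/\pi)\|w\|$, so
\begin{align*}
  |\langle w,k*w\rangle-\langle\bar w,k*\bar w\rangle|
  &=|\langle w+\bar w,k*\dot\phi\rangle|\\
  &\le2k_2\|w\|\,\|\phi\|\le k_2h\|w\|^2.
\end{align*}
Since $\|G\tilde w\|^2\le\lambda_{h,N}\|\tilde w\|^2$, we conclude that
\begin{equation}
  \|Gw\|^2\le\big(\lambda_{h,N}+(k_0+k_2)h\big)\|w\|^2.
  \label{eqn:window}
\end{equation}

Now cut a general $w\ge0$ into pieces $w_l$ along a grid of spacing $T$
with uniformly random offset. Two times $t,t'$ are separated with
probability at most $|t-t'|/T$. By Young's inequality,
\[
  \|Gw\|^2\le\E\textstyle\sum_l\|Gw_l\|^2+(k_1/T)\|w\|^2.
\]
By time invariance, (\ref{eqn:window}) applies to every piece. As
$\sum_l\|w_l\|^2=\|w\|^2$, the theorem follows.
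\end{pf}

\section{Conclusions}
Positive filters with copositive multipliers give an exact theory of
quadratic performance under nonnegative inputs, as long as the direct term
does not dominate and the filter gains both bandwidth and memory. The
semi-definite simplification behaves differently. It detects every
single-input plant whose gain is below the $H_\infty$ norm, yet its worst
case guarantee is no better than that norm.

Two questions are left unanswered:
\begin{itemize}
\item Are copositive multipliers asymptotically exact for two or three
  inputs when $\|D\|>\|G\|_{2+}$?
\item Can the gain of a scalar plant be approximated in polynomial time
  within a fixed factor smaller than $\sqrt2$?
\end{itemize}

\end{document}
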